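\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\lam}{\lambda}
\newcommand{\ul}{u_{\lambda}}
\newcommand{\1}{{\bf 1}}
\newcommand{\cof}{{\rm cof}\,}
\newcommand{\diag}{{\rm diag}\,}
\newcommand{\eps}{\epsilon}
\newcommand{\sca}{\mathcal{A}}
\newcommand{\sck}{\mathcal{K}}
\newcommand{\sce}{\mathcal{E}}
\newcommand{\lr}{\lambda_{\rm rad}}
\newcommand{\lc}{\lambda_{\rm crit}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[Critical cavitation loads without symmetry]
{Critical loads and energy minimizers for cavitation without symmetry assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
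We ask for which $\lam$ the map $x\mapsto\lam x$ minimizes a stored energy of the type $|A|^q+h(\det A)$, $n-1<q<n$, among deformations that may cavitate. For $n=2,3$ we give an explicit sufficient condition that improves those of Bevan--Zeppieri and Bevan--Deane for every $q$ and is asymptotically optimal as $q\to n$. For smooth $h$ with $h''>0$ we prove that Ball's radial cavitating solution is a global minimizer at all large loads. In two dimensions we find a necessary and sufficient condition for the critical load to equal the radial one; it always fails when $q\le 3/2$. The main tool is a three dimensional analogue of \v{S}ver\'ak's function, which we prove to be quasiconvex.
\end{abstract}
\maketitle

\section{Introduction}

Ball \cite{Ba82} showed that an elastic body can lower its energy
\[ I(u)=\int_\om W(\nabla u)\,dx \]
by opening a hole, once the stretch $\lam$ imposed on its boundary is large enough. With $\ul(x):=\lam x$, the question is for which $\lam$
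\begin{equation}\label{qc} I(u)\ge I(\ul)\quad\text{for all } u\in\sca_\lam .\end{equation}
Here $\om\subset\R^n$, $n\in\{2,3\}$ and $n-1<q<n$. The class $\sca_\lam$ consists of those $u\in W^{1,q}(\om,\R^n)$ with $u=\ul$ on $\partial\om$ and $\det\nabla u>0$ a.e.\ whose extension by $\ul$ to a larger ball satisfies condition (INV) of M\"uller and Spector \cite{MS95}. Our lower bounds use (INV) only through the inequality
\begin{equation}\label{V} V(u):=\int_\om(\lam^n-\det\nabla u)\,dx\ge0 \end{equation}
(see \cite[Lemma 8.1]{MS95} and \cite[Section 2]{BZ}); $V(u)$ is the volume of the cavities. The \emph{critical load} $\lc$ is the supremum of those $\lam_0$ such that \eqref{qc} holds for all $\lam\le\lam_0$.

We consider the stored-energy functions of Bevan and Zeppieri \cite{BZ},
\begin{align}
W(A)&=|A|^q+h(\det A) &&(n=2),\label{W2}\\
W(A)&=|A|^q+\gamma|A|^2+Z(\cof A)+h(\det A) &&(n=3),\label{W3}
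\end{align}
where $\gamma\ge0$, $Z:\R^{3\times3}\to[0,\infty)$ is convex, and $h:\R\to[0,\infty]$ satisfies
\begin{itemize}
\item[(H1)] $h$ is convex and $C^1$ on $(0,\infty)$;
\item[(H2)] $h(0+)=\infty$ and $\liminf_{t\to\infty}h(t)/t>0$;
\item[(H3)] $h(t)=\infty$ for $t\le0$.
\end{itemize}
When radial solutions are involved we take $Z=0$ and also assume
\begin{itemize}
\item[(H4)] $h\in C^2(0,\infty)$ and $h''>0$.
\end{itemize}

The known sufficient conditions for \eqref{qc} bound $\lam^{n-q}h'(\lam^n)$. M\"uller, Sivaloganathan and Spector \cite{MSS} obtained such a bound, for general affine boundary data, in terms of the constant in an isoperimetric estimate. The bounds in \cite[Theorems 2.10 and 3.4]{BZ} are explicit. They require $\lam^{n-q}h'(\lam^n)\le b_{n,q}$, where
\begin{equation}\label{b}
b_{2,q}=2^{q-3}q^{q/2}(q-1)^{(1-q)/2},\qquad b_{3,q}=2^{1-q}q^{1+q/2}(q-2)^{(2-q)/2},
\end{equation}
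and for $n=3$ also $\lam h'(\lam^3)\le2\gamma$. (In $b_{3,q}$ we have given the constant $\kappa$ of \cite{BZ} its largest possible value.) Bevan and Deane \cite{BD} removed the condition on $\gamma$, with a constant not exceeding $b_{3,q}/2$. We prove in Theorems \ref{suff2} and \ref{suff3} that \eqref{qc} holds whenever
\[ h'(\lam^2)\le c_{2,q}\lam^{q-2},\qquad\text{respectively}\qquad h'(\lam^3)\le c_{3,q}\lam^{q-3}+(4-\sqrt2)\gamma\lam^{-1},\]
with $c_{n,q}$ given by \eqref{c}. We have $c_{n,q}>b_{n,q}$ for every $q$, and $c_{n,q}/b_{n,q}\to\infty$ as $q\to n$. Little room is left: for $n=3$ and $q=5/2$, the value $b_{3,q}\approx3.30$ becomes $c_{3,q}\approx9.69$, and no constant above $9.77$ works for all $h$.

For a given $h$ one would like to know $\lc$ exactly. The natural candidate is the critical load $\lr$ of the radial theory \cite{Ba82,St85,Si86}. A related open question (see \cite{SS08}) is whether the radial cavitating solution is a global minimizer. Sivaloganathan and Spector \cite{SS08b} proved its minimality for incompressible materials among deformations with a cavity at the centre, while James and Spector \cite{JS91} found materials for which it is unstable to filamentary voids. We prove, in both dimensions, that it is a global minimizer in $\sca_\lam$ for all large $\lam$ (Theorem \ref{large}). In two dimensions we decide exactly when $\lc=\lr$ (Theorem \ref{exact}). If $h''$ is nonincreasing, this happens if and only if
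\begin{equation}\label{C0} (2q-3)\,h''(\lr^2)\ge q(2-q)(2\lr^2)^{q/2-2}.\end{equation}
If $q\le3/2$ it happens for no $h$ satisfying (H1)--(H4). We do not determine $\lc$ exactly in three dimensions, nor the exact optimal value of the constant in the sufficient conditions.

The proofs rest on a quasiconvex function $L$ of linear growth. For $n=2$ and positive determinant, $L$ is the function of Burkholder \cite{Bu89} and \v{S}ver\'ak \cite{Sv90}. Its quasiconvexity was proved recently by Agazzi et al.\ \cite{Ag26}, following Guerra's result for symmetric matrices \cite{Gu26}. The argument in \cite{Ag26} projects one scalar component of the map onto a convex gradient constraint and then uses the determinant as a null Lagrangian. Our proof has the same scheme. The new ingredients are a vector-valued version of the projection and a convex set of $3\times3$ matrices for which the scheme gives a sharp result. The three dimensional function is not among the extensions announced in \cite{Ag26}.

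Section \ref{s:L} treats $L$ and the calibrations built from it. Section \ref{s:vol} contains the estimates common to both dimensions. Sections \ref{s:2d} and \ref{s:3d} deal with $n=2$ and $n=3$. At the end we disprove a quasiconvexity conjecture made in \cite{BZ}.

\subsection{Notation}
The set $\om$ is a bounded Lipschitz domain of measure $|\om|$, and $B_R$ is the ball of radius $R$ about $0$. We write $A\cdot B={\rm tr}\,A^TB$, $|A|^2=A\cdot A$, $\|A\|$ for the operator norm, and $\1$ for the identity matrix. The sum of the singular values of $A$ is the convex function
\[\sigma(A)=\max\{M\cdot A:\|M\|\le1\}.\]
For $a\ge 0$ and $v>0$ we abbreviate
\[ \sigma=a+(n-1)v,\qquad d=av^{n-1},\qquad \rho=(a^2+(n-1)v^2)^{1/2}.\]

A map with affine boundary values is called \emph{tame} if its affine extension agrees with a homeomorphism of $\R^n$ outside arbitrarily small neighbourhoods of a finite subset of $\om$. Tame maps satisfy (INV), and all competitors constructed below are tame. Rescaled copies of a competitor can be placed in finitely many disjoint subdomains that nearly exhaust any other domain, so infima of $I(u)/|\om|$ do not depend on $\om$.

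\section{A family of quasiconvex functions}\label{s:L}

Define
\[ \sck:=\{B\in\R^{n\times n}:\ \|B\|\le2,\ |B|^2+(n-2)\det B\le2(n-1)\}\]
and $M(B):=\frac12(B+\cof B)$.

\begin{lemma}\label{K}
The set $\sck$ is compact and convex. If $B\in\sck$ then $\|M(B)\|\le1$, and $\sigma(B)\le n$ when $\det B>0$. If $B\in\partial\sck$ then $M(B)\cdot B-\det B=n-1$.
\end{lemma}
\begin{proof}
Note that $M(B)\cdot B-\det B=\frac12(|B|^2+(n-2)\det B)$. Multiplying by rotations on both sides, we may suppose that $B=\diag(b_1,\dots,b_n)$ with $b_i\in\R$. If $n=2$ then $\sck$ is the ball $|B|^2\le2$ and $M(B)=\frac12(b_1+b_2)\1$, so everything is clear.

Let $n=3$. With $(i,j,k)$ running over the cyclic permutations of $(1,2,3)$,
\[ |X|^2-B\cdot\cof X=\sum\big(X_{jk}^2+X_{kj}^2+b_iX_{jk}X_{kj}\big)+\sum\big(X_{ii}^2-b_iX_{jj}X_{kk}\big).\]
The first sum is nonnegative for all $X$ if and only if $|b_i|\le2$ for each $i$. The second is a quadratic form in $(X_{11},X_{22},X_{33})$ with principal minors $1$, $1-b_i^2/4$ and $(4-|B|^2-\det B)/4$. Hence
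\[ \sck=\{B:\ B\cdot\cof X\le|X|^2\ \text{for all }X\in\R^{3\times3}\},\]
which is convex. Taking for $X$ the rotation in the polar factorization of $B$ gives $\sigma(B)\le3$.

If $|b_3|=2$ then $|B|^2+\det B=4+(b_1\pm b_2)^2\ge4$. Therefore $|B|^2+\det B=4$ on all of $\partial\sck$. Finally, for $B\in\sck$,
\[ (2b_3+b_1b_2)^2=(4-b_1^2)(4-b_2^2)-4(4-|B|^2-\det B)\le(4-|b_1b_2|)^2 .\]
So $2|b_3+b_1b_2|\le|2b_3+b_1b_2|+|b_1b_2|\le4$. By symmetry, all entries of the diagonal matrix $M(B)$ lie in $[-1,1]$.
\end{proof}

The next lemma is a penalized, vector-valued form of the projection lemma in \cite{Ag26}; sign inequalities like (iii) go back to Brezis and Stampacchia \cite{BS68}. Let $\mathbb T=\R^n/\mathbb Z^n$, and let $\Pi$ be the nearest point projection onto $\sck$.

\begin{lemma}\label{trunc}
Let $u(x)=A_0x+\varphi(x)$, where $A_0\in\sck$ and $\varphi\in C^\infty(\mathbb T,\R^n)$. For each $\eps>0$ there is $g(x)=A_0x+\psi(x)$, with $\psi\in W^{1,3}(\mathbb T,\R^n)$, such that $Y:=\nabla g-\Pi(\nabla g)$ satisfies
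\begin{itemize}
\item[(i)] $\|Y\|_{L^3}\le C\sqrt\eps$, with $C$ independent of $\eps$;
\item[(ii)] $\nabla g=\nabla u$ a.e.\ on $\{Y=0\}$;
\item[(iii)] $\int_{\mathbb T}\nabla g\cdot(\nabla u-\nabla g)\,dx\ge0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\psi$ minimize the convex and coercive functional
\[\int_{\mathbb T}\big({\rm dist}^2(A_0+\nabla\psi,\sck)+\eps|\psi-\varphi|^2\big)\,dx\]
on $W^{1,2}(\mathbb T,\R^n)$. Comparison with $\psi=0$ gives $\|Y\|_{L^2}^2\le\eps\|\varphi\|_{L^2}^2$. The Euler--Lagrange equation is $-{\rm div}\,Y=\eps(\varphi-\psi)$.

Let $\delta$ be a difference quotient in a coordinate direction. Since $Y$ is an outer normal to $\sck$ at $\Pi(\nabla g)$, we have $\delta Y\cdot\delta\Pi(\nabla g)\ge0$. Testing the difference quotient of the equation with $\delta\psi$ therefore gives
\[ \int_{\mathbb T}|\delta Y|^2\,dx\le\int_{\mathbb T}\delta Y\cdot\delta\nabla g\,dx=\eps\int_{\mathbb T}\delta(\varphi-\psi)\cdot\delta\psi\,dx .\]
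Passing to the limit and summing over the directions, we find $Y\in W^{1,2}$ and
\[ \|\nabla Y\|_{L^2}^2\le\eps\int_{\mathbb T}(\nabla\varphi-\nabla\psi)\cdot\nabla\psi\,dx\le\frac\eps4\|\nabla\varphi\|_{L^2}^2 .\]
This proves (iii). Since $n\le3$, Sobolev's inequality gives (i), and hence $\psi\in W^{1,3}$. Almost everywhere on $\{Y=0\}$ we have $\nabla Y=0$, hence $\psi=\varphi$ by the equation, and hence $\nabla\psi=\nabla\varphi$.
\end{proof}

\begin{theorem}\label{L}
Let $n\in\{2,3\}$ and
\[ L(A):=\begin{cases}\max\{\det A,\ \sigma(A)-n+1\}&\text{if }A\in\sck,\\ \sigma(A)-n+1&\text{if }A\notin\sck.\end{cases}\]
Then $\int_\om L(A_0+\nabla\varphi)\,dx\ge L(A_0)|\om|$ for all $A_0\in\R^{n\times n}$ and $\varphi\in W^{1,1}_0(\om,\R^n)$.
\end{theorem}
\begin{proof}
By Lemma \ref{K}, $\det B\le\sigma(B)-n+1$ on $\partial\sck$. So $L$ is continuous, and it has linear growth. By density and scaling it suffices to prove the inequality on $\mathbb T$ for smooth periodic $\varphi$. Put $u=A_0x+\varphi$. Jensen's inequality gives $\int_{\mathbb T}L(\nabla u)\,dx\ge\sigma(A_0)-n+1$. It remains to show that $\int_{\mathbb T}L(\nabla u)\,dx\ge\det A_0$ when $A_0\in\sck$.

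Take $g$ from Lemma \ref{trunc} and set $\ell(A,B):=\det B+M(B)\cdot(A-B)$. Since $\int_{\mathbb T}\det\nabla g\,dx=\det A_0$ and $\cof\nabla g$ is divergence free, (iii) yields
\[ \int_{\mathbb T}\ell(\nabla u,\nabla g)\,dx\ge\det A_0 .\]
On $\{Y=0\}$ we have $\nabla u=\nabla g\in\sck$ a.e., so the integrand equals $\det\nabla u\le L(\nabla u)$. Elsewhere $\nabla g=B+Y$ with $B\in\partial\sck$, and Lemma \ref{K} gives
\[ \ell(\nabla u,B)=M(B)\cdot\nabla u-n+1\le\sigma(\nabla u)-n+1\le L(\nabla u).\]
Moreover $|\ell(\nabla u,B+Y)-\ell(\nabla u,B)|\le C(|Y|+|Y|^3)$. By (i), letting $\eps\to0$ completes the proof.
\end{proof}

We now reduce to two variables. Let $\det A>0$. The function $v\mapsto(\sigma(A)-(n-1)v)v^{n-1}$ decreases strictly from $(\sigma(A)/n)^n\ge\det A$ to $0$ on $[\sigma(A)/n,\sigma(A)/(n-1)]$. So there is a unique pair $0<a\le v$ with
\[ a+(n-1)v=\sigma(A),\qquad av^{n-1}=\det A .\]
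We call $(a,v)$ the \emph{reduced stretches} of $A$. For $n=2$ they are the singular values.

\begin{lemma}\label{red}
If $A$ has reduced stretches $(a,v)$, then $|A|\ge\rho$. Moreover $L(A)=\det A$ if $v\le1$ and $A\in\sck$, $L(A)\le\det A$ whenever $v\le1$, and $L(A)=\sigma(A)-n+1$ if $v\ge1$.
\end{lemma}
\begin{proof}
The first claim is trivial for $n=2$. For $n=3$, with $\lam_i$ the singular values,
\[ \textstyle\prod_i(t-\lam_i)=(t-a)(t-v)^2+\frac12(\rho^2-|A|^2)\,t .\]
If $|A|<\rho$, the right-hand side is positive for $t\ge a$. Then every $\lam_i<a$, which contradicts $\sigma(A)\ge3a$.

Next, $\sigma(A)-n+1-\det A=(v-1)e$, where $e=1-a$ if $n=2$ and $e=2-a(1+v)$ if $n=3$. If $v\le1$ then $e\ge0$. If $v\ge1$ and $A\in\sck$, then $a\le n-(n-1)v$ by Lemma \ref{K}, and again $e\ge0$. The remaining claims follow.
\end{proof}

For $t\ge0$ put
\[ L_t(a,v):=\begin{cases} av^{n-1}t^{1-n}&\text{if }v\le t,\\ a+(n-1)(v-t)&\text{if }v\ge t.\end{cases}\]
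For $t>0$, Lemma \ref{red} gives $L_t(a,v)\ge tL(A/t)\ge\sigma-(n-1)t$, and the first inequality is an equality at $A=\lam\1$. So if $u\in\sca_\lam$ and $(a,v)$ are the reduced stretches of $\nabla u$, then
\begin{equation}\label{Lt} \int_\om L_t(a,v)\,dx\ge L_t(\lam,\lam)|\om|\qquad(t\ge0).\end{equation}
(For $t=0$ this is Jensen's inequality.) We superpose these inequalities, as is done for power functions in \cite{BMS}.

\begin{proposition}\label{cal}
Let $p:(0,\infty)\to[0,\infty)$ be nondecreasing with $\int_1^\infty p(t)t^{-n}dt<\infty$. Let $T,F$ be locally Lipschitz functions on $(0,\infty)$ such that
\begin{equation}\label{TF} T'=-(n-1)v^{-n}p,\qquad F'=nv^{n-1}T \end{equation}
and $T(\infty)\le0$. Put
\begin{equation}\label{N} N(a,v):=F(v)+v^{n-1}T(v)(a-v).\end{equation}
Then $\int_\om N(a,v)\,dx\ge F(\lam)|\om|$ for all $\lam>0$ and $u\in\sca_\lam$, where $(a,v)$ are the reduced stretches of $\nabla u$.
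\end{proposition}
\begin{proof}
Let $\mu$ be the measure on $[0,\infty)$ with $\mu([0,v])=p(v+)$, and let $\beta_t(v)=\min\{1,v/t\}^{n-1}$. Then $L_t(a,v)=L_t(v,v)+\beta_t(v)(a-v)$ and $\frac d{dv}L_t(v,v)=n\beta_t(v)$. By Fubini's theorem, $\int\beta_t(v)\,d\mu(t)=v^{n-1}(T(v)-T(\infty))$. Hence
\begin{equation}\label{rep} N(a,v)=\int L_t(a,v)\,d\mu(t)+T(\infty)\,av^{n-1}+{\rm const}.\end{equation}
Since $L_t\ge0$, the claim follows from Tonelli's theorem, \eqref{Lt} and \eqref{V}.
\end{proof}

If $p\equiv p_0$ on $(0,\tau)$, then integration of \eqref{TF} shows that for $v\le\tau$
\begin{equation}\label{inner} N=p_0\sigma+\omega d-k,\qquad\text{where }\omega=T(\tau)-p_0\tau^{1-n}\text{ and $k$ is a constant}.\end{equation}

\section{Cavity volume and radial solutions}\label{s:vol}

\subsection{An estimate for the cavity volume}
In this subsection we also allow $(n,q)=(3,2)$. Put $K=(n-1)^{q/2}$ and consider the equation
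\begin{equation}\label{tau} K\tau^{q-1}\big(q-(q-1)\tau\big)=(n-q)n^{q/2-1}.\end{equation}
Its left-hand side decreases for $\tau>1$, exceeds the right-hand side at $n/(n-1)$, and vanishes at $q/(q-1)$. Let $\tau\in(\frac n{n-1},\frac q{q-1})$ be the root, and define
\begin{equation}\label{c} c_{n,q}:=\frac{qK}{n-1}\Big(\tau^{q-1}+\frac{q-1}{n-q}\,\tau^{q-n}\Big)-qn^{q/2-1}.\end{equation}
For example, $(n,q)=(3,2)$ gives $\tau=1+1/\sqrt2$ and $c_{3,2}=4-\sqrt2$.

\begin{proposition}\label{vol}
For every $u\in\sca_\lam$,
\[ \int_\om\big(|\nabla u|^q-|\lam\1|^q\big)\,dx\ge c_{n,q}\,\lam^{q-n}\,V(u).\]
\end{proposition}
\begin{proof}
By scaling, take $\lam=1$. In Proposition \ref{cal} choose $p(v)=\frac{qK}{n-1}\max\{v,\tau\}^{q-1}$ and, for $v\ge\tau$,
\[ T(v)=\frac{qK}{n-q}v^{q-n},\qquad F(v)=\frac{nK}{n-q}v^q .\]
Then $N=Kv^q+T(v)d$ for $v\ge\tau$. For $v\le\tau$, \eqref{inner} holds with
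\[ p_0=\frac{qK}{n-1}\tau^{q-1},\qquad\omega=\frac{q-1}{n-q}\,p_0\tau^{1-n},\qquad k=(q-1)K\tau^q .\]
Put $j=p_0-qn^{q/2-1}$, so that $c_{n,q}=\omega+j$. Since $\tau>n/(n-1)$,
\begin{equation}\label{j} j>qn^{q/2-1}\Big(\big(\tfrac n{n-1}\big)^{q/2}-1\Big)>0 .\end{equation}
We claim that
\[ D(a,v):=\rho^q+jd-p_0\sigma+k\ge0\qquad\text{for }0\le a\le v .\]
The functions $D(0,v)$ and $D(v,v)$ are convex. The first has a double zero at $v=\tau$. By \eqref{tau}, the second has a double zero at $v=1$. So the claim holds when $a=0$ or $a=v$, and it remains to examine the segments on which $\sigma$ is constant.

If $n=2$, then $\rho^q=(\sigma^2-2d)^{q/2}$ is concave in $d$, and the claim follows.

Let $n=3$. If $\sigma\le\sqrt2$ then $D\ge0$, because $k/p_0\ge\tau>3/2$. For $\sigma\ge\sqrt2$ put $z=(v-a)^2\in[0,\sigma^2/4]$. Then $\rho^2=(\sigma^2+2z)/3$ and $27d=\sigma^3-3\sigma z-2z^{3/2}$, so
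\[ 18\sqrt z\;\partial_z^2D=2q(q-2)\sqrt z\,\rho^{q-4}-j .\]
The quantity $\sqrt z\,\rho^{q-4}$ increases on $[0,\sigma^2/4]$, and its final value is $(\sigma/\sqrt2)^{q-3}/\sqrt2\le1/\sqrt2$. Hence $D$ is concave in $z$ provided $j\ge\sqrt2\,q(q-2)$. By \eqref{j} it suffices that
\[ f(r):=\tfrac32\big(\tfrac92\big)^{r/2}-3^{r/2}-\sqrt2\,r\ge0\qquad\text{for }r=q-2\in[0,1].\]
This holds because $f$ is convex on $[0,1]$, $f(1)>0.035$ and $0<f'(1)<0.028$. The claim is proved.

For $v\le\tau$ we now have $\rho^q+c_{n,q}d-N=D\ge0$, with equality at $(1,1)$. Since $D(0,\tau)=0$, the claim also gives $0\le\tau^{1-n}\partial_aD(0,\tau)=c_{n,q}-T(\tau)$. So for $v\ge\tau$ we have $\rho^q+c_{n,q}d\ge Kv^q+T(v)d=N$. By Lemma \ref{red} and Proposition \ref{cal},
\[ \int_\om\big(|\nabla u|^q+c_{n,q}\det\nabla u\big)\,dx\ge F(1)|\om|=(n^{q/2}+c_{n,q})|\om| .\qedhere\]
\end{proof}

The following example limits any further improvement. Let
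\[ \bar c_{n,q}:=\Big(\frac{n-1}n\Big)^n\bigg[\frac{nK}{n-q}\Big(\frac n{n-1}\Big)^q-n^{q/2}\Big(1+\frac q{n-1}-J\Big)\bigg],\]
where $J:=\int_1^\infty\big[(1+\frac1{(n-1)s^2})^{q/2}-1\big]ds$.

\begin{proposition}\label{upper}
If $c>\bar c_{n,q}$, there is an $h$ satisfying {\rm(H1)--(H3)} with $h'(1)=c$ such that \eqref{qc} fails at $\lam=1$ for $W(A)=|A|^q+h(\det A)$.
\end{proposition}
\begin{proof}
Let $w(x)=v(|x|)x$, where $v(R)=\frac n{(n-1)R}$ for $R\le1$ and $v(R)=1+\frac1{(n-1)R^n}$ for $R\ge1$. Then $\det\nabla w$ is bounded and nonnegative. Also $|\nabla w|^2=(n-1)v^2$ for $R<1$, and $|\nabla w|^2=n(1+\frac1{n-1}R^{-2n})$ for $R>1$. The map $u=w/v(R_0)$ is the identity on $\partial B_{R_0}$. As $R_0\to\infty$, direct integration gives $V(u)\to(\frac n{n-1})^n|B_1|$ and
\[ \frac1{V(u)}\int_{B_{R_0}}(|\nabla u|^q-n^{q/2})\,dx\to\bar c_{n,q}.\]
Fix $R_0$ so that this quotient is less than $c$, and replace $|u|$ by $((1-\eps)|u|^n+\eps|x|^n)^{1/n}$. For small $\eps$ the quotient is still less than $c$, and now $\det\nabla u$ takes values in a compact subset of $(0,\infty)$. Choose $h$ affine with slope $c$ on an interval containing this subset and $1$.
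\end{proof}

\begin{remark}\label{compare}
As $q\to n$, both $c_{n,q}$ and $\bar c_{n,q}$ are asymptotic to $n(n-1)^{n/2}/(n-q)$, whereas $b_{n,q}$ in \eqref{b} stays bounded. Some rounded values are:
\[\begin{array}{c|ccc|cccc}
 &\multicolumn{3}{c|}{n=2}&\multicolumn{4}{c}{n=3}\\
q&1.25&1.5&1.75&2&2.25&2.5&2.75\\\hline
b_{n,q}&0.41&0.57&0.76&2.00&2.80&3.30&3.66\\
c_{n,q}&0.89&2.05&5.84&2.59&4.77&9.69&25.81\\
\bar c_{n,q}&0.95&2.08&5.86&2.67&4.85&9.77&25.89
\end{array}\]
To see that $c_{n,q}>b_{n,q}$ for every $q$, put $r=q-n+1\in(0,1)$. We have $r^{-r/2}\le1.15+r$, since $r^{-r/2}<1.21$ always and $r^{-r/2}<1.09$ for $r\le0.06$. The right-hand side of \eqref{c} increases with $\tau>1$, so we may replace $\tau$ by $n/(n-1)$. This gives
\begin{gather*}
\frac{c_{2,q}}{q2^r}>0.29+\frac r2>\frac{1.15+r}4\ge\frac{b_{2,q}}{q2^r},\\
\frac{c_{3,q}}q\ge\Big(\frac92\Big)^{r/2}\Big(\frac76+\frac43r\Big)\ge\frac76+2.2\,r>\Big(1+\frac r2\Big)(1.15+r)\ge\frac{b_{3,q}}q .
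\end{gather*}
\end{remark}

\subsection{Radial solutions}\label{s:rad}
Assume (H1)--(H4) and $Z=0$, and put $\gamma=0$ if $n=2$. Define
\begin{gather*} \Phi(a,v)=\rho^q+\gamma\rho^2+h(d),\qquad m=q\rho^{q-2}+2\gamma,\\ \nu=q(q-2)\rho^{q-4},\qquad p^*(a,v)=(a+v)\,m .\end{gather*}
By Lemma \ref{red}, $W(A)\ge\Phi(a,v)$ if $(a,v)$ are the reduced stretches of $A$. Hence, in the setting of Proposition \ref{cal},
\begin{equation}\label{crit} \Phi\ge N\text{ on }\{0<a\le v\}\quad\Longrightarrow\quad I(u)\ge F(\lam)|\om|\ \text{ for all }\lam\text{ and }u\in\sca_\lam .\end{equation}

We have $\Phi_a=ma+h'(d)v^{n-1}$ and $\Phi_{aa}=m+\nu a^2+h''(d)v^{2n-2}$, where $m+\nu a^2>0$. For $a\le v$ we also have $p^*_a=m+\nu a(a+v)>0$. As $\Phi_a(\cdot,v)$ maps $(0,\infty)$ onto $\R$, the equation $\Phi_a(a,v)=v^{n-1}T$ defines a $C^1$ function $a=\alpha(v,T)$, increasing in $T$.

Suppose that $p,T,F$ satisfy \eqref{TF} on some interval, with $p$ not necessarily monotone, and define $N$ by \eqref{N}. Then $S(v):=\min_{a>0}(\Phi-N)(a,v)$ is attained only at $a=\alpha(v,T(v))$. From $v\Phi_v=(n-1)(a\Phi_a+(v-a)p^*)$ and
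\begin{equation}\label{Nv} vN_v=(n-1)\big(av^{n-1}T+(v-a)p\big)\end{equation}
we obtain, almost everywhere,
\begin{equation}\label{S} S'(v)=(n-1)\,\frac{v-a}v\,\big(p^*(a,v)-p(v)\big),\qquad a=\alpha(v,T(v)).\end{equation}

The choice $p=p^*$ leads to
\begin{equation}\label{ode} T'=-(n-1)v^{-n}p^*(a,v),\qquad a=\alpha(v,T).\end{equation}
This is the radial equilibrium equation with the circumferential stretch $v$ as independent variable; $a$ is the radial stretch and $T$ the radial Cauchy stress. Differentiating $\Phi_a=v^{n-1}T$ along a solution gives
\begin{equation}\label{der}
\begin{aligned}
\Phi_{aa}\,a'&=-(n-1)\big(m+\nu av+h''av^{2n-3}\big),\\
\Phi_{aa}\,d'&=-(n-1)v^{n-2}(v-a)\,p^*_a,\\
\Phi_{aa}\,\rho\rho'&=(n-1)(v-a)\big(m+h''v^{2n-3}(a+v)\big).
\end{aligned}
\end{equation}

The next lemma is essentially classical \cite{Ba82,St85,Si86,Si86b}. We prove it in the form that we need.

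\begin{lemma}\label{rad}
There is a unique $\lr>0$ such that the solution $T_r$ of \eqref{ode} with $a(\lr)=\lr$ satisfies $T_r(\infty)=0$. Let $a_r$ and $p_r=p^*(a_r,\cdot)$ belong to this solution, and define $F_r,N_r$ by \eqref{TF}, \eqref{N} and $F_r(\lr)=\Phi(\lr,\lr)$. Then for $v>\lr$:
\begin{itemize}
\item[(i)] $a_r(v)<v$, $d$ decreases to the zero $d_0$ of $h'$, and $\rho$ increases;
\item[(ii)] $\Phi(a,v)\ge N_r(a,v)$ for all $a>0$, with equality only at $a=a_r(v)$.
\end{itemize}
For each $\lam>\lr$ there is a radial cavitating map $u^\lam_r\in\sca_\lam$ on $B_1$ with $I(u_r^\lam)=F_r(\lam)|B_1|<I(\ul)$.
\end{lemma}
\begin{proof}
Start \eqref{ode} at $v=\lam$ with $a=\lam$. By \eqref{der}, $a'=1-n$ whenever $a=v$. So $a<v$ for $v>\lam$, and therefore $d$ decreases and $\rho$ increases. Since $|T'|\le C(v^{q-1-n}+\gamma v^{1-n})$ is integrable at infinity, the solution is global and $\chi(\lam):=T(\infty)$ is continuous in $\lam$. Also $T-h'(d)=mav^{1-n}\to0$. Thus
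\[ h'(\lam^n)-C(\lam^{q-n}+\gamma\lam^{-1})\le\chi(\lam)<h'(\lam^n),\]
and by (H2) $\chi$ has a zero.

Suppose that there were two zeros. The difference $E$ of the corresponding solutions does not vanish. Between the two solutions $d$ stays in a compact subset of $(0,\infty)$, so $\Phi_{aa}\ge cv^{2n-2}$ there, and $|E'|\le Cv^{2-2n}|E|$ for large $v$. Hence $E(\infty)\ne0$, a contradiction. This proves uniqueness and (i). By \eqref{S}, $S\equiv0$, which is (ii). In particular $F_r(\lam)<\Phi(\lam,\lam)$ for $\lam>\lr$.

Let $u_r^\lam(x)=v(|x|)x$, where $Rv'(R)=a_r(v)-v$ and $v(1)=\lam$. Its principal stretches are $a_r(v),v,\dots,v$. As $R\to0$ we have $v\to\infty$, and $Rv$ decreases to a limit which is positive because $a_r=O(v^{1-n})$. So $u^\lam_r$ is tame and belongs to $W^{1,q}$. By (ii), $nR^{n-1}W(\nabla u^\lam_r)=\frac d{dR}(R^nF_r(v))$. Since $F_r(v)=o(v^n)$, integration gives $I(u_r^\lam)=F_r(\lam)|B_1|$.
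\end{proof}

The condition $T_r(\infty)=0$ says that the cavity surface is traction free. Thus $u^\lam_r$ is Ball's cavitating solution and $\lr$ is the radial critical load. The lemma shows that $\lc\le\lr$. We record that
\begin{equation}\label{pr} p_r'=m(1+a_r')+\nu(a_r+v)\rho\rho' .\end{equation}

\begin{theorem}\label{large}
Let $W$ be given by \eqref{W2}, or by \eqref{W3} with $Z=0$, and assume {\rm(H1)--(H4)}. There is $\lam_*$ such that, for all $\lam\ge\lam_*$,
\[\inf_{\sca_\lam}I=F_r(\lam)|\om| .\]
In particular, on $\om=B_1$ the radial cavitating solution $u_r^\lam$ is a global minimizer of $I$ in $\sca_\lam$.
\end{theorem}
\begin{proof}
As $v\to\infty$ we have $h''(d)\to h''(d_0)>0$ and $a_r=O(v^{1-n})$, so $a_r'\to0$ by \eqref{der}. Then \eqref{pr} gives $p_r'\ge q(q-1+o(1))\rho^{q-2}$. Hence $p_r$ increases to infinity on some interval $[v_*,\infty)$.

For $\lam\ge v_*$ let $N^\lam$ be the function \eqref{N} that corresponds to $p(v)=p_r(\max\{v,\lam\})$ and agrees with $N_r$ for $v\ge\lam$. By \eqref{rep},
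\[ N^{v_*}-N^\lam=\int_{v_*}^\lam\big(L_t-\sigma+(n-1)t\big)\,dp_r(t),\]
and the integrand is nonnegative. So for $v\ge v_*$ we have $N^\lam\le N^{v_*}=N_r\le\Phi$. On $\{a\le v\le v_*\}$ the function $N^{v_*}$ is bounded and the integrand is at least $(n-1)t-nv_*$. Therefore $N^\lam\le0\le\Phi$ on this set once $\lam$ is large. Now \eqref{crit} gives the lower bound, and Lemma \ref{rad} gives the upper bound.
\end{proof}

\section{The two dimensional case}\label{s:2d}

\begin{theorem}\label{suff2}
Let $W$ be given by \eqref{W2}, with $1<q<2$ and $h$ satisfying {\rm(H1)--(H3)}. If $\lam^{2-q}h'(\lam^2)\le c_{2,q}$, then $I(u)\ge I(\ul)$ for all $u\in\sca_\lam$.
\end{theorem}
\begin{proof}
By the convexity of $h$, Proposition \ref{vol} and \eqref{V},
\[ I(u)-I(\ul)\ge\big(c_{2,q}\lam^{q-2}-h'(\lam^2)\big)V(u)\ge0 .\qedhere\]
\end{proof}

\subsection{The exact critical load}
Assume (H4) as well. Inserting \eqref{der} into \eqref{pr} gives
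\[ p_r'=\frac{mv(v-a)}{\rho^2\Phi_{aa}}\Big[h''(av)\big(\rho^2-(2-q)(a+v)^2\big)-(2-q)m\Big],\qquad a=a_r(v).\]
So $p_r$ is nondecreasing if and only if, for all $v\ge\lr$ and with $a=a_r(v)$,
\begin{equation}\label{C} h''(av)\big(a^2+v^2-(2-q)(a+v)^2\big)\ge q(2-q)(a^2+v^2)^{q/2-1}.\end{equation}
We show that this condition decides whether $\lc=\lr$.

\begin{lemma}\label{in}
Let $m_0=m(\lam,\lam)$. Suppose that \eqref{TF} holds with $p\equiv p_0\in[m_0\lam,2m_0\lam]$ on $(0,\lam)$, $F(\lam)=\Phi(\lam,\lam)$ and $\lam T(\lam)=\Phi_a(\lam,\lam)$. Then $\Phi\ge N$ for $0<a\le v\le\lam$.
\end{lemma}
\begin{proof}
In \eqref{inner} we have $\omega=h'(\lam^2)-j$, where $j=p_0/\lam-m_0\in[0,m_0]$. By the convexity of $h$, $\Phi-N\ge D(a,v)-D(\lam,\lam)$, where
\[ D=(\sigma^2-2d)^{q/2}+jd-p_0\sigma .\]
In the given region $m\ge m_0$, so at fixed $\sigma$ we have $\partial D/\partial d=j-m\le0$. Hence $D(a,v)\ge D(\sigma/2,\sigma/2)$. Finally, $v\mapsto D(v,v)$ is convex and stationary at $\lam$.
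\end{proof}

\begin{proposition}\label{yes}
Suppose that \eqref{C} holds and let $u\in\sca_\lam$. Then $I(u)\ge F_r(\lam)|\om|$ if $\lam\ge\lr$, and $I(u)\ge I(\ul)$ if $\lam\le\lr$.
\end{proposition}
\begin{proof}
For the first statement take $p(v)=p_r(\max\{v,\lr\})$, with $N=N_r$ for $v\ge\lr$. Lemmas \ref{rad} and \ref{in} give $\Phi\ge N$, and \eqref{crit} applies.

Now let $\lam<\lr$. Put $T_0(v)=\Phi_a(v,v)/v=q2^{q/2-1}v^{q-2}+h'(v^2)$. Define $\tilde T$ on $[\lam,\infty)$ by $\tilde T'=-qv^{q-3}$ and $\tilde T(\lam)=T_0(\lam)$. Since $T_0'>\tilde T'$, we have $\tilde T<T_0$ for $v>\lam$, that is, $\alpha(v,\tilde T(v))<v$. In particular $\tilde T(\lr)<T_r(\lr)$. Let $v_1\in(\lr,\infty]$ be the first point at which $\tilde T=T_r$, with $v_1=\infty$ if there is none, and set
\[ p(v)=\begin{cases}q\max\{v,\lam\}^{q-1}&\text{if }v<v_1,\\ p_r(v)&\text{if }v\ge v_1.\end{cases}\]
Because $p^*(a,v)\ge p^*(0,v)=qv^{q-1}$ for $a\le v$, the function $p$ is nondecreasing.

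Solve \eqref{TF} with $T(\lam)=T_0(\lam)$ and $F(\lam)=\Phi(\lam,\lam)$. Then $T=\tilde T$ on $[\lam,v_1)$ and $T=T_r$ afterwards, so $T(\infty)\le0$. By \eqref{S}, $S$ is nondecreasing on $[\lam,\infty)$, and $S(\lam)=0$. Thus $\Phi\ge N$ for $v\ge\lam$. For $v\le\lam$ the same follows from Lemma \ref{in}, as $p_0=2^{1-q/2}m_0\lam$. Now apply \eqref{crit}.
\end{proof}

The converse uses a differential form of the staircase laminates of \cite{Fa03}.

\begin{proposition}\label{no}
Suppose that \eqref{C} fails. Then for all $\lam$ near $\lr$ we have $\inf_{\sca_\lam}I<I(\ul)$, and also $\inf_{\sca_\lam}I<F_r(\lam)|\om|$ if $\lam\ge\lr$.
\end{proposition}
\begin{proof}
For $s,t>0$ let $Q(s,t)$ be the infimum of $I(u)/|\om|$ over tame maps $u\in W^{1,q}$ with boundary values $\diag(s,t)x$. Then $Q$ is symmetric, $0\le Q\le\Phi$, and $\sce(v):=Q(v,v)\le F_r(v)$ for $v\ge\lr$.

\smallskip\noindent\textbf{Step 1: $Q$ is separately convex.}
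Let $A=\theta A_1+(1-\theta)A_2$, where $A_1,A_2$ are positive diagonal matrices differing in one entry. By the standard lamination lemma \cite[Lemma 3.11]{Dac08}, there is a Lipschitz map with boundary values $Ax$ and gradient within $\eps$ of the segment $[A_1,A_2]$, whose gradient equals $A_1$ and $A_2$ on open sets of measure within $\eps$ of $\theta|\om|$ and $(1-\theta)|\om|$. For small $\eps$ its affine extension is strongly monotone, and hence a homeomorphism. Inserting finitely many rescaled, nearly optimal tame maps in these open sets and letting $\eps\to0$ proves the claim. Being finite and separately convex, $Q$ is locally Lipschitz.

\smallskip\noindent\textbf{Step 2: a differential inequality.}
Let $0<a<v$, $\delta>0$ and $\theta=(v-a)/(v+\delta-a)$. By Step 1,
\begin{align*}
\sce(v)&\le(1-\theta)Q(a,v)+\theta Q(v+\delta,v),\\
Q(v+\delta,v)&\le(1-\theta)Q(v+\delta,a)+\theta\,\sce(v+\delta).
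\end{align*}
Letting $\delta\to0$ we find, wherever $\sce$ is differentiable,
\begin{equation}\label{stair} Q(a,v)\ge\sce(v)+\tfrac12\sce'(v)(a-v).\end{equation}
Let $G=F_r-\sce\ge0$. At $a=a_r(v)$ we have $Q\le\Phi=F_r+\frac12F_r'(a-v)$, so
\[ G'\le\frac{2G}{v-a_r(v)}\qquad\text{a.e.\ on }(\lr,\infty).\]
Since $a_r'(\lr)=-1$, the coefficient of $G$ is at most $\frac32(v-\lr)^{-1}$ near $\lr$. By Gronwall's inequality, either $G\equiv0$, or $G(\lr+\delta)\ge c\,\delta^{3/2}$ for some $c>0$ and all small $\delta>0$.

\smallskip\noindent\textbf{Step 3: $G(\lr)>0$.}
Suppose instead that $\sce(\lr)=\Phi(\lr,\lr)$. By Step 1 this value is at most the mean of the four numbers $Q(\lr\pm\delta,\lr\pm\delta)$. Bounding three of them by $\Phi$, which is $C^2$, gives
\[ \sce(\lr+\delta)\ge\Phi(\lr+\delta,\lr+\delta)-O(\delta^2)\ge F_r(\lr+\delta)-O(\delta^2).\]
So $G\equiv0$ by Step 2, and \eqref{stair} gives $Q\ge N_r$ on $U=\{v>\lr,\ a_r(v)<a<v\}$. On the other hand, $Q$ is convex in $a$, $N_r$ is affine in $a$, and $Q\le N_r$ at $a=a_r(v)$ and at $a=v$. Hence $Q=N_r$ on $U$, so $\partial_v^2N_r\ge0$ there. By \eqref{Nv}, $\partial_v^2N_r=(1-a/v)p_r'(v)$. Thus $p_r$ is nondecreasing, contrary to the hypothesis.

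We conclude that $\sce(\lr)<F_r(\lr)=\Phi(\lr,\lr)$, and the proposition follows by continuity.
\end{proof}

Together these propositions give the following result.

\begin{theorem}\label{exact}
Let $W$ be given by \eqref{W2}, with $1<q<2$ and $h$ satisfying {\rm(H1)--(H4)}.
\begin{itemize}
\item[(i)] If \eqref{C} holds, then $\lc=\lr$, and on the disc $u_r^\lam$ is a global minimizer for every $\lam>\lr$.
\item[(ii)] If \eqref{C} fails, then $\lc<\lr$, and $u_r^\lam$ is not a global minimizer for $\lam>\lr$ close to $\lr$.
\end{itemize}
Case {\rm(ii)} occurs whenever $q\le3/2$. If $h''$ is nonincreasing, then \eqref{C} is equivalent to \eqref{C0}.
\end{theorem}
\begin{proof}
Parts (i) and (ii) follow from Lemma \ref{rad} and Propositions \ref{yes} and \ref{no}. At $v=\lr$, \eqref{C} reduces to \eqref{C0}, which is false for $q\le3/2$. Conversely, along the solution we have $av\le\lr^2$, $\rho^2\ge2\lr^2$ and $(a+v)^2\le2\rho^2$. So \eqref{C0} implies \eqref{C} when $h''$ is nonincreasing.
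\end{proof}

\begin{remark}
Case (i) does occur. Let $q>3/2$ and $h(t)=\kappa(t-1-\log t)$. The bounds on $\chi$ in Lemma \ref{rad} show that $\lr\to1$ as $\kappa\to\infty$. So \eqref{C0} holds for all large $\kappa$, that is, for nearly incompressible materials.
\end{remark}

\section{The three dimensional case}\label{s:3d}

\begin{theorem}\label{suff3}
Let $W$ be given by \eqref{W3}, with $2<q<3$, $\gamma\ge0$, $Z$ convex and $h$ satisfying {\rm(H1)--(H3)}. If
\begin{equation}\label{cond3} h'(\lam^3)\le c_{3,q}\,\lam^{q-3}+(4-\sqrt2)\,\gamma\lam^{-1},\end{equation}
then $I(u)\ge I(\ul)$ for all $u\in\sca_\lam$.
\end{theorem}
\begin{proof}
Since $u\in W^{1,2}$, the mean of $\cof\nabla u$ is $\lam^2\1$. By Jensen's inequality the term $Z$ contributes at least as much to $I(u)$ as to $I(\ul)$. Apply Proposition \ref{vol} with the exponents $q$ and $2$, and use the convexity of $h$. This gives
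\[ I(u)-I(\ul)\ge\big(c_{3,q}\lam^{q-3}+c_{3,2}\gamma\lam^{-1}-h'(\lam^3)\big)V(u)\ge0 .\qedhere\]
\end{proof}

In \cite{BZ} the quantity $h'(\lam^3)$ is bounded by the minimum of two terms. In \eqref{cond3} each term is larger and the minimum has become a sum.

\begin{remark}[Error estimates]
Suppose that $h'(\lam^n)$ is at most $\theta$ times the bound in Theorem \ref{suff2} or \ref{suff3}, where $0\le\theta<1$. The same proofs then give
\[ I(u)-I(\ul)\ge(1-\theta)\int_\om\big(|\nabla u|^q-|\lam\1|^q\big)\,dx .\]
By the uniform convexity of $|\cdot|^q$, the right-hand side controls $\int_\om\min\{|\nabla u-\lam\1|^2,|\nabla u-\lam\1|^q\}\,dx$ when $n=2$, and $\int_\om|\nabla u-\lam\1|^q\,dx$ when $n=3$. So these two error estimates of \cite{BZ} extend to the larger range of $\lam$, and $\ul$ is the unique minimizer there.
\end{remark}

Whether $\lc=\lr$ in three dimensions remains open. By \eqref{der} and \eqref{pr}, $p_r'(\lr)=-m<0$ when $n=3$. So Proposition \ref{cal} cannot be applied with $p=p_r$ down to $\lr$, although Theorem \ref{large} shows that it is exact at large loads.

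Finally, it was conjectured in \cite{BZ}, and left open in \cite{BD}, that
\[ P(A)=\sum_{i<j}\lam_i(A)\lam_j(A)-\lam\sum_i\lam_i(A)\]
is quasiconvex at $\lam\1$, where $\lam_i(A)$ are the singular values. This is false, even among diffeomorphisms. Take $\lam=1$. Let $u_0$ be a diffeomorphism which is the identity near $\partial\om$ and has $\nabla u_0=A_0:=\diag(1,1,\frac12)$ on a ball $U\subset\om$. For $0\ne\eta\in C_c^\infty(U)$ and $s>0$ put
\[u_k=u_0+sk^{-1}\eta\sin(kx_2)\,e_1 .\]
On $U$ we have $\nabla u_k=A_0+s\eta\cos(kx_2)\,e_1\otimes e_2+O(s/k)$, so $u_k$ is a diffeomorphism for large $k$. Since $P(A_0+t\,e_1\otimes e_2)=\frac12-\frac12\sqrt{4+t^2}$, letting first $k$ and then $s$ tend to infinity gives $\int_\om P(\nabla u_k)\,dx\to-\infty$.

\end{document}
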